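\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\hyps}{\mathcal{H}}
\newcommand{\hypp}{\mathcal{P}}
\newcommand{\pslc}{\mathrm{PSL}_{2}(\mathbb{C})}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The Radial Mean Square for Lattice Point Counting in Hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

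\begin{abstract}
Let $\Gamma$ be a lattice in $\pslc$. We count the points of an orbit $\Gamma p$ within distance $\arccosh X$ of a point, a closed geodesic or a compact totally geodesic surface, that is, in balls, cones and sectors. The spectral large sieve bounds the mean square of the error term over the radius with exponent $8/3$. We lower this to $21/8+\epsilon$ for every $\Gamma$ and every $p$. No arithmetic is used. The saving comes from an energy estimate for hyperbolic bisectors and from the local smoothing theorem of Guth, Wang and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in the isometry group of a hyperbolic space. The number of points of a $\Gamma$-orbit in a ball of radius $\arccosh X$ has a main term coming from the small eigenvalues of the Laplacian. The hyperbolic lattice point problem concerns the size of the remainder $E(X)$. In the hyperbolic plane Selberg showed that $E(X)=O(X^{2/3})$, and the expected bound is $O(X^{1/2+\epsilon})$, see \cite{PR}. Chamizo \cite{Ch} confirmed this on average over the radius: for every group and every centre,
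\begin{equation}\label{eq:chamizo}
\frac1X\int_X^{2X}|E(x)|^2\,dx\ll X\log^2X.
\end{equation}
Huber \cite{Hu} replaced the centre of the ball by a closed geodesic, which amounts to counting in a sector. For this problem Good \cite{Go} obtained the exponent $2/3$, and Chatzakos and Petridis \cite{CP} proved the analogue of \eqref{eq:chamizo}.

In higher dimensions, Herrmann \cite{He} found the main term for counting around a totally geodesic submanifold. In three dimensions it has order $X^2$, and the error term is conjectured to be $O(X^{1+\epsilon})$. The bound $O(X^{3/2})$ is due to Lax and Phillips \cite{LP} for balls and to Laaksonen \cite{La} for sectors. Much more is known if the centre is allowed to vary. The conjecture holds in mean square over the centre \cite{HP,La}. Adapting a maximal inequality of Chatzakos and Dimakis \cite{CD}, Voskou \cite{Vo} recently proved it for sectors at almost every centre. See also \cite{CK} for a conditional local average.

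These results give no information at a prescribed centre. There the natural average is over the radius, and the three dimensional counterpart of \eqref{eq:chamizo} is Laaksonen's estimate \cite{La}
\begin{equation}\label{eq:laaksonen}
\frac1X\int_X^{2X}|E(x)|^2\,dx\ll X^{8/3}\log X.
\end{equation}
The exponent arises as follows. Smoothing the radius at scale $1/T$ costs $X^4/T^2$, while the large sieve bounds the contribution of the spectral parameters up to $T$ by about $X^2T$. To do better one needs cancellation among the eigenfunctions in a spectral window of unit length, and an inequality valid for arbitrary coefficients cannot detect this. We prove that such cancellation takes place for every lattice.

From now on $\hyps=\complex\times(0,\infty)$ is hyperbolic 3-space, $G=\pslc$, and $\Gamma\subset G$ is a lattice, which may have cusps and torsion. Let $\hypp\subset\hyps$ be a point, a geodesic or a totally geodesic plane. Let $H$ be its stabiliser in $\Gamma$, and assume that $H\backslash\hypp$ is compact. Put $\rho(q)=d(q,\hypp)$ and
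\[
N(p,X)=\#\{\gamma\in H\backslash\Gamma:\cosh\rho(\gamma p)\leq X\}.
\]
Let $u_j$ be real orthonormal eigenfunctions on $\Gamma\backslash\hyps$ for the small eigenvalues $s_j(2-s_j)$, $1<s_j\leq2$. The error term is
\begin{equation}\label{eq:error}
E(p,X)=N(p,X)-\sum_{1<s_j\leq 2}c_ju_j(p)X^{s_j},\qquad
c_j=\lim_{r\to\infty}(\cosh r)^{-s_j}\int_{H\backslash\{\rho\leq r\}}u_j.
\end{equation}
The limits exist by Section~\ref{sec:spec}. For a plane, $c_j=2^{s_j-1}s_j^{-1}\int_{H\backslash\hypp}u_j$, as in \cite{La}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Gamma$ and $\hypp$ be as above. For every $p\in\hyps$, $\epsilon>0$ and $X>2$,
\[
\frac1X\int_X^{2X}|E(p,x)|^2\,dx\ll X^{21/8+\epsilon}.
\]
The implied constant depends on $\Gamma$, $\hypp$, $p$ and $\epsilon$.
\end{thm}

We know of no earlier improvement of the exponent in \eqref{eq:laaksonen} that holds for all lattices and all centres. The theorem also has a discrete form and an almost everywhere form.

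\begin{thm}\label{thm:cor}
Keep the assumptions of Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item If $K\geq X^{11/16}$ and $X_1,\ldots,X_K\in[X,2X]$ satisfy $|X_k-X_l|\gg X/K$ for $k\neq l$, then
\[
\frac1K\sum_{k=1}^K|E(p,X_k)|^2\ll X^{21/8+\epsilon}.
\]
\item We have $E(p,x)\ll x^{21/16+\epsilon}$ for all $x>2$ outside a set of finite logarithmic measure.
\end{enumerate}
\end{thm}

Both theorems rest on an estimate for an exponential sum. Fix a real function $\phi\in C_c^\infty(\reals)$, put $R=\log X$, and define
\[
S(t)=\sum_{\gamma\in H\backslash\Gamma}\phi(\rho(\gamma p)-R)\,e^{it\rho(\gamma p)}.
\]

\begin{thm}\label{thm:sum}
For $X^{5/8}\leq T\leq X^{3/4}$ we have
\[
\frac1T\int_T^{2T}|S(t)|^2\,dt\ll TX^{21/8+\epsilon}.
\]
\end{thm}

Spectral theory gives $T^2X^{2+\epsilon}$ here, so the saving is a factor $TX^{-5/8}$.

\begin{remark}
The conjectured exponent in Theorem~\ref{thm:main} is $2$, and we do not reach it. Nor do we improve the pointwise bound $O(X^{3/2})$. On the other hand, our argument covers cones and groups with cusps, which were left aside in \cite{La}.
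\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:sum} is geometric. We cut each perpendicular from $\gamma p$ to $\hypp$ into two pieces, which turns $S(t)$ into an average of bilinear sums. After Cauchy--Schwarz and integration in $t$, we have to show that the orbit is evenly distributed across the bisector of a typical pair of translates of $\hypp$. On the sphere at infinity such a bisector is essentially a circle. Local smoothing shows that few circles are exceptional. The main new estimate, Proposition~\ref{prop:energy}, shows that the bisectors cannot concentrate on so few circles.
\end{remark}

\begin{remark}
Several of these ideas have a history. Splitting long geodesics in order to exhibit cancellation is central to the work of Dolgopyat \cite{Do} and of Bourgain and Kontorovich \cite{BK}. Bisector energy was introduced for Euclidean point sets by Lund, Sheffer and de~Zeeuw \cite{LSZ}. Hanson, Lund and Roche-Newton \cite{HLR} used it to count isosceles triangles over finite fields. Reduction to nearby points is familiar from distance problems for homogeneous sets \cite{SV}, and Iosevich and Liu \cite{IL} applied local smoothing to pinned distances. Section~\ref{sec:spec} is a variant of the method of \cite{Hu,CP,La}.
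\end{remark}

\section{The Geometric Setup}\label{sec:geom}

Throughout, $X$ is large and
\begin{equation}\label{eq:param}
M=X^{3/8},\qquad L=X^{5/8}=M^{5/3}.
\end{equation}
The letter $A$ denotes an arbitrarily large constant. Finite sets may have repeated elements, and pairs are ordered. We call a set in $\complex$ \emph{$\ell$-spaced} if every disc of radius $\ell$ contains $O(1)$ of its elements. We often use the following consequence of the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:double}
For a finite set in $\reals^n$, let $P(\ell_1,\ldots,\ell_n)$ count the pairs whose $i$th coordinates differ by at most $\ell_i$ for every $i$. If all $K_i\geq1$, then
\[
P(K_1\ell_1,\ldots,K_n\ell_n)\ll_n K_1\cdots K_n\,P(\ell_1,\ldots,\ell_n).
\]
\end{lemma}
\begin{proof}
Tile $\reals^n$ by boxes with sides $\ell_i$. Then $P(\ell_1,\ldots,\ell_n)$ is comparable to the sum of the squares of the numbers of points in the boxes. A box with sides $K_i\ell_i$ meets $O(K_1\cdots K_n)$ of them.
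\end{proof}

Let $\cZ$ be a $G$-translate of $\hypp$ that is bounded in the Euclidean sense. It is a point, a semicircle or a hemisphere. We call its highest point $v=(x,h)$ the \emph{apex} of $\cZ$.

\begin{lemma}\label{lem:dist}
Suppose that $q=(\xi,y)$, that $|\xi-x|\asymp1$, and that $h$ and $y$ are small. Then
\[
d(q,\cZ)=\log\frac{|\xi-x|^2}{hy}+O(h^2+y^2).
\]
\end{lemma}
\begin{proof}
Write $d=d(q,\cZ)$. For a point, $2hy\cosh d=|\xi-x|^2+y^2+h^2$. For a hemisphere, $2hy\sinh d=|\xi-x|^2+y^2-h^2$. For a semicircle with endpoints $x\pm he^{i\theta}$,
\[
(2hy\cosh d)^2=\prod_{\pm}\bigl(|\xi-x\pm he^{i\theta}|^2+y^2\bigr)=|\xi-x|^4+O(h^2+y^2).
\]
Each formula gives the claim.
\end{proof}

Fix the disjoint discs $D=\{|x|\leq1\}$ and $D'=\{|\xi-3|\leq1\}$, and put $\Omega=D'\times[1/L,2/L]$. Let $C_0$ be a large constant. For $g\in G/\Gamma$ we define two finite sets:
\begin{itemize}
\item $\cV_g$ consists of the apexes of the translates $g\gamma\hypp$, $\gamma\in\Gamma/H$, with $x\in D$ and $C_0^{-1}\leq Mh\leq C_0$;
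\item $\mathcal{Q}_g$ consists of the points $g\gamma p$, $\gamma\in\Gamma$, that lie in $\Omega$.
\end{itemize}

We need only two properties of $\cV_g$. Let $\cV$ be a finite set of points $(x,h)$ with $x$ in a fixed disc and $h\asymp1/M$. For $\Theta\geq1$ we call $\cV$ \emph{$\Theta$-regular} if the coordinates $x$ are $1/M$-spaced and
\begin{equation}\label{eq:regular}
\#\Bigl\{(v,v')\in\cV^2:|x-x'|\leq\frac YM,\ \Bigl|\log\frac h{h'}\Bigr|\leq\frac1Y\Bigr\}\leq\Theta M^2Y\qquad(1\leq Y\leq M^{1/2}).
\end{equation}
By Lemma~\ref{lem:double}, we may enlarge the tolerances and the range of $Y$ by constant factors, at the cost of a constant factor in $\Theta$.

\begin{lemma}\label{lem:regular}
The horizontal coordinates of $\mathcal{Q}_g$ are $1/L$-spaced, and those of $\cV_g$ are $1/M$-spaced, uniformly in $g$. Moreover, $\cV_g$ is $\Theta_g$-regular with $\int_{G/\Gamma}\Theta_g\,dg\ll\log M$.
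\end{lemma}
\begin{proof}
Since $\Gamma$ is discrete and $H\backslash\hypp$ is compact, any hyperbolic ball of bounded radius contains $O(1)$ points $\gamma p$ and meets $O(1)$ translates $\gamma\hypp$. This proves the spacing statements, and the same statement for apexes at any other height.

Let $P_g(Y)$ count the pairs in $\cV_g$ with $Y/2<M|x-x'|\leq Y$ and $|\log(h/h')|\leq2/Y$. We can take $\Theta_g\ll1+\sum_YP_g(Y)/(M^2Y)$, with $Y\leq 2M^{1/2}$ running over powers of two. So it suffices to prove that
\begin{equation}\label{eq:paircount}
\int_{G/\Gamma}P_g(Y)\,dg\ll M^2Y.
\end{equation}
By spacing we may assume that $Y$ is large. There are $O(M^2/Y^2)$ discs of radius $2Y/M$ such that each counted pair $x,x'$ lies in one of them. An affine map sends any such disc to the unit disc. It respects apexes and preserves $dg$. Hence \eqref{eq:paircount} follows from $\int P_g^*\,dg\ll Y^3$, where $P_g^*$ counts the pairs of translates $g\gamma\hypp$ whose apexes satisfy
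\[
|x|,|x'|\leq1,\qquad |x-x'|\geq1/4,\qquad h,h'\asymp1/Y,\qquad|\log(h/h')|\leq2/Y.
\]

For complex $|s|\leq1/10$ let $n_s\in G$ be the map $x\mapsto x/(1+sx)$. By Taylor's formula, it sends a translate with such an apex $(x,h)$ to one with apex
\[
\bigl(n_s(x)+O(h),\ h|1+sx|^{-2}(1+O(h))\bigr).
\]
Thus the pairs counted by $P^*_{n_sg}$ come from a set of $O(Y^4)$ pairs of translates $g\gamma\hypp$, independent of $s$, with $|x|,|x'|\leq2$, $|x-x'|\gg1$ and $h,h'\asymp1/Y$. A given pair is counted only when
\[
\log\frac h{h'}-2\log\Bigl|\frac{1+sx}{1+sx'}\Bigr|=O(1/Y).
\]
As a function of $s$, the left side has gradient $\gg|x-x'|\gg1$ and bounded second derivatives. So this happens on a set of measure $O(1/Y)$. Therefore $\int P^*_{n_sg}\,ds\ll Y^3$. We integrate over $g$ and use the invariance of $dg$.
\end{proof}

Next we factor $S(t)$. For $q\notin\cZ$, let $e(q,\cZ)\in\complex\cup\{\infty\}$ be the endpoint of the geodesic ray from $q$ through the nearest point of $\cZ$. Fix a smooth function $\chi\geq0$, supported in $|x|\leq1/2$ and not identically zero. Writing $\cZ_v$ for the translate corresponding to $v\in\cV_g$, we put
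\[
B_g(t)=\sum_{q\in\mathcal{Q}_g}\sum_{v\in\cV_g}\chi(e(q,\cZ_v))\,e^{it\,d(q,\cZ_v)}.
\]
The ray defining $e(q,\cZ_v)$ descends through a point at Euclidean distance $O(1/M)$ from $(x,0)$, so that
\begin{equation}\label{eq:endpoint}
e(q,\cZ_v)=x+O(1/M).
\end{equation}

\begin{lemma}\label{lem:factor}
If $C_0$ is large enough, then for $L\leq T\leq M^2$,
\[
\int_T^{2T}|S(t)|^2\,dt\ll1+\int_{G/\Gamma}\int_{T/2}^{3T}|B_g(t)|^2\,dt\,dg.
\]
\end{lemma}
\begin{proof}
The group $G$ acts transitively on $(\complex\cup\{\infty\})\times\hyps$ with compact stabilisers. Hence $c=\int_G\chi(ge)\mathbf{1}_\Omega(gq)\,dg$ does not depend on $(e,q)$. The invariant measure on this space is
\[
\Bigl(\frac{y}{|\xi-x|^2+y^2}\Bigr)^2dx\,\frac{d\xi\,dy}{y^3},
\]
which shows that $c\asymp1$. Unfolding gives
\[
cS(t)=\int_{G/\Gamma}\sum_{q\in\mathcal{Q}_g}\ \sum_{\cZ=g\gamma\hypp,\ \gamma\in\Gamma/H}\chi(e(q,\cZ))\,\phi(d(q,\cZ)-R)\,e^{it\,d(q,\cZ)}\,dg.
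\]

Consider a nonzero term. Its ray follows a semicircle of diameter $\asymp1$, starting at distance $\log L+O(1)$ before the top. It meets $\cZ$ at distance $\log M+O(1)$ beyond the top, and hence at height $\asymp1/M$. Now $\cZ$ contains this point and lies in the hemisphere orthogonal to the ray there, which has radius $\asymp1/M$. So the apex of $\cZ$ belongs to $\cV_g$.

Writing $\phi(r)=\int\phi_1(\tau)e^{i\tau r}\,d\tau$ with a Schwartz function $\phi_1$, we obtain
\[
cS(t)=\int_{G/\Gamma}\int_\reals\phi_1(\tau)e^{-i\tau R}B_g(t+\tau)\,d\tau\,dg.
\]
As $B_g\ll X^2$, the range $|\tau|>T/2$ contributes $O(X^{-A})$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Spectral Analysis}\label{sec:spec}

We use the spectral expansion on $\Gamma\backslash\hyps$, see \cite[Chapters 5 and 6]{EGM}. It converges pointwise for smooth functions of compact support. We write the eigenvalues as $s_j(2-s_j)=1+t_j^2$. If $\Gamma$ has cusps, sums over $t_j\geq0$ are understood to include the integrals over the Eisenstein series.

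Let $k=\dim\hypp$, and let $\Sigma$ be the quotient by $H$ of the unit normal bundle of $\hypp$. It is compact. In normal coordinates $(r,\sigma)\in(0,\infty)\times\Sigma$ the volume element is $J(r)\,dr\,d\sigma$, where $J(r)=\cosh^kr\sinh^{2-k}r$. Define
\[
w_j(r)=J(r)^{1/2}\int_\Sigma\overline{u}_j(r,\sigma)\,d\sigma.
\]
For $f\in C_c^\infty(0,\infty)$, unfolding gives
\begin{equation}\label{eq:expansion}
\sum_{\gamma\in H\backslash\Gamma}f(\rho(\gamma p))=\sum_ju_j(p)\int_0^\infty f(r)J(r)^{1/2}w_j(r)\,dr.
\end{equation}
The Laplacian is the sum of $J^{-1}\partial_rJ\partial_r$ and the Laplacian of the surface $\rho=r$. The second part disappears on integrating over $\Sigma$, and so
\begin{equation}\label{eq:ode}
w_j''+(t_j^2-V)w_j=0,
\end{equation}
where $V=0$ for $k=0,2$ and $V(r)=-(\sinh 2r)^{-2}$ for $k=1$.

Let $\mathfrak{n}$ be the sum of the unit masses at the points $\rho(\gamma p)$, $\gamma\in H\backslash\Gamma$, and let
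\[
d\mathfrak{m}(r)=\sum_{1<s_j\leq2}u_j(p)J(r)^{1/2}w_j(r)\,dr.
\]
For $1<s_j\leq 2$, equation \eqref{eq:ode} has a basis of solutions $e^{\pm(s_j-1)r}(1+O(e^{-4r}))$. Hence the limits in \eqref{eq:error} exist, and
\begin{equation}\label{eq:measures}
E(p,\cosh r)=(\mathfrak{n}-\mathfrak{m})([0,r])+O(e^r).
\end{equation}
Also, the density of $\mathfrak{m}$ and each of its derivatives are $O(e^{2r})$ for $r\geq1$.

For real $t_j$ put $a_j=|w_j(1)|+|w_j'(1)|/(1+t_j)$. These numbers play the role of the periods in \cite{La}.

\begin{lemma}\label{lem:window}
For real $t_j$ and $r\geq1$ we have $w_j(r)\ll a_jr$. For $t\geq0$,
\[
\sum_{|t_j-t|\leq1}a_j^2\ll1,\qquad\sum_{|t_j-t|\leq1}|u_j(p)|^2\ll(1+t)^2.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:ode},
\[
w_j(r)=w_j(1)\cos t_j(r-1)+w_j'(1)\frac{\sin t_j(r-1)}{t_j}+\int_1^r\frac{\sin t_j(r-s)}{t_j}V(s)w_j(s)\,ds.
\]
Gronwall's inequality gives the first claim. For large $t_j$ and $1\leq r\leq2$ it follows that
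\[
w_j(r)=\alpha_j^+e^{it_jr}+\alpha_j^-e^{-it_jr}+O(a_j/t_j),\qquad|\alpha_j^+|+|\alpha_j^-|\asymp a_j.
\]
Fix a bump function $\beta\geq0$ on $[1,2]$. If $t$ is large and $|t_j-t|\leq1$, we deduce that
\[
a_j\ll\sum_\pm\Bigl|\int\beta(r)e^{\pm itr}w_j(r)\,dr\Bigr|.
\]
These integrals are the coefficients in \eqref{eq:expansion} for $f=J^{-1/2}\beta e^{\pm itr}$. For this $f$ the left side of \eqref{eq:expansion} is uniformly bounded, so Bessel's inequality bounds $\sum a_j^2$. For bounded $t$ the estimate is clear.

Finally, take $\hypp=\{p\}$. Then $w_j(r)$ is a fixed multiple of $\overline{u}_j(p)\sin(t_jr)/t_j$, which gives the last estimate.
\end{proof}

\begin{lemma}\label{lem:spectral}
Let $S_0(t)=\int\phi(r-R)e^{itr}\,d(\mathfrak{n}-\mathfrak{m})(r)$. For all real $t$,
\[
S_0(t)\ll(1+|t|)X\log X,\qquad S(t)-S_0(t)\ll X^2(1+|t|)^{-A}.
\]
\end{lemma}
\begin{proof}
The second bound follows by integration by parts. By \eqref{eq:expansion},
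\[
S_0(t)=\sum_{t_j\geq0}u_j(p)\int\phi(r-R)J(r)^{1/2}e^{itr}w_j(r)\,dr.
\]
The integral is $O(a_jX\log X)$. If $|t_j-|t||\geq1$, we substitute $w_j=(t_j^2-t^2)^{-1}(-\partial_r^2+V-t^2)w_j$ and integrate by parts. Each repetition gains a factor $(1+|t|)/|t_j^2-t^2|\ll|t_j-|t||^{-1}$. We now sum over unit windows, using the Cauchy--Schwarz inequality and Lemma~\ref{lem:window}.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $\phi\geq0$ be supported in $[-2,4]$ and equal to $1$ on $[-1,3]$. For $T_0\geq2$,
\[
\frac1X\int_X^{2X}|E(p,x)|^2\,dx\ll X^2\log^2X+\frac{X^4}{T_0^2}+\int_\reals\frac{|S_0(t)|^2}{1+t^2}\Bigl(1+\frac{|t|}{T_0}\Bigr)^{-A}dt.
\]
\end{prop}
\begin{proof}
Put $\mathfrak{e}=\phi(\cdot-R)(\mathfrak{n}-\mathfrak{m})$. If $\cosh r\in[X,2X]$, then $r\in[R,R+2]$ and
\[
\mathbf{1}_{s\leq r}=\phi(s-R)\mathbf{1}_{s\leq r}+(1-\phi(s-R))\mathbf{1}_{s\leq R}.
\]
The last function is smooth. For $s\geq0$ it is a sum of unit translates of one bump function, apart from a piece with bounded support. We apply Lemma~\ref{lem:spectral} with $t=0$ to each translate. Together with \eqref{eq:measures}, this gives
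\[
E(p,\cosh r)=\mathfrak{e}((-\infty,r])+O(X\log X).
\]

Let $\kappa\geq0$ be a fixed smooth bump rescaled to have mass $1$ and support in $[-1/T_0,1/T_0]$. Put $F(r)=(\mathfrak{e}*\kappa)((-\infty,r])$. Since $\mathfrak{n}$ is positive and $\mathfrak{m}$ has density $O(X^2)$,
\[
F(r-1/T_0)-O(X^2/T_0)\leq\mathfrak{e}((-\infty,r])\leq F(r+1/T_0)+O(X^2/T_0).
\]
For $r\leq R+3$ we have $F(r)=F(r)-F(r-6)$. The Fourier transform of this difference is bounded by a constant times $|S_0(t)|(1+|t|)^{-1}(1+|t|/T_0)^{-A}$. Plancherel's theorem completes the proof.
\end{proof}

Lemma~\ref{lem:spectral} and Proposition~\ref{prop:reduce} with $T_0=X^{2/3}$ recover the exponent $8/3$.

\section{Applications of Local Smoothing}

For $v_1=(x_1,h_1)$ and $v_2=(x_2,h_2)$ put
\[
\mu=\frac{h_1}{h_2},\qquad\Phi(\xi)=\Phi_{v_1,v_2}(\xi)=\log\frac{|\xi-x_1|^2}{\mu|\xi-x_2|^2}.
\]
For $x_1\neq x_2$ we call the circle or line $\Phi=0$ the \emph{bisector} of the pair. The remaining work lies in the following statement, in which the group no longer appears.

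\begin{thm}\label{thm:bisector}
Let $D,D'\subset\complex$ be any two fixed disjoint closed discs, and let $L=M^{5/3}\leq T\leq M^2$. Let $\cV$ be a $\Theta$-regular set lying over $D$, and let $\cW\subset D'$ be $1/L$-spaced. Let $\Psi(y)=\int\omega(\tau)e^{i\tau y}\,d\tau$ with a fixed $\omega\in C_c^\infty(\reals\setminus\{0\})$. Then
\begin{equation}\label{eq:bisector}
\sum_{v_1,v_2\in\cV}\Bigl|\sum_{\xi\in\cW}\Psi(T\Phi(\xi))\Bigr|\ll\Theta M^{2+\epsilon}LT.
\end{equation}
\end{thm}

We first record what can be said without cancellation.

\begin{lemma}\label{lem:trivial}
In the setting of Theorem~\ref{thm:bisector}, for every pair $v_1,v_2$,
\begin{equation}\label{eq:trivial1}
\sum_{\xi\in\cW}(1+T|\Phi(\xi)|)^{-2}\ll\min\Bigl(L^2,\frac{L}{|x_1-x_2|}\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:trivial2}
\sum_{v_1,v_2\in\cV}\sum_{\xi\in\cW}(1+T|\Phi(\xi)|)^{-2}\ll M^4L.
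\end{equation}
\end{lemma}
\begin{proof}
Let $a=|x_1-x_2|>0$. The function $(x_1-x_2)^{-1}\log\frac{\xi-x_1}{\xi-x_2}$ is holomorphic near $D'$, with derivative $(\xi-x_1)^{-1}(\xi-x_2)^{-1}$. It is therefore uniformly bi-Lipschitz on each of $O(1)$ small discs covering $D'$. It maps $\{|\Phi|\leq s\}$ into a strip of width $O(s/a)$. So this set contains $O(L+L^2s/a)$ points of $\cW$. Summing over $s=2^n/T$ and using $T\geq L$ gives \eqref{eq:trivial1}. For $a\geq1/M$ there are $O(M^4a^2)$ pairs with $|x_1-x_2|\leq a$, and \eqref{eq:trivial2} follows.
\end{proof}

In the next subsection we deduce the theorems of the introduction. We then prove Theorem~\ref{thm:bisector} using an energy inequality, which is established last.

\subsection{Radial Average}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Choose $\omega\geq0$ equal to $1$ on $[1/2,3]$. There are $O(L^2)$ points in $\mathcal{Q}_g$. By the Cauchy--Schwarz inequality in $q$,
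\[
\int_\reals\omega(t/T)|B_g(t)|^2\,dt\ll L^2T\sum_{q\in\mathcal{Q}_g}\sum_{v_1,v_2\in\cV_g}\chi(e(q,\cZ_{v_1}))\,\chi(e(q,\cZ_{v_2}))\,\Psi\bigl(T(d(q,\cZ_{v_1})-d(q,\cZ_{v_2}))\bigr).
\]
Write $q=(\xi,y)$. By Lemma~\ref{lem:dist}, the difference of the distances is $\Phi(\xi)+O(M^{-2})$. Since $M\leq T\leq M^2$, this and \eqref{eq:endpoint} show that the summand is
\[
\chi(x_1)\chi(x_2)\Psi(T\Phi(\xi))+O\bigl(TM^{-2}(1+T|\Phi(\xi)|)^{-2}\bigr).
\]
By \eqref{eq:trivial2} the errors add up to $O(M^2LT)$. The main terms are bounded by Theorem~\ref{thm:bisector}. Hence
\[
\int_{T/2}^{3T}|B_g(t)|^2\,dt\ll\Theta_gM^{2+\epsilon}L^3T^2.
\]
As $M^2L^3=X^{21/8}$, the theorem follows from Lemmas~\ref{lem:regular} and~\ref{lem:factor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:reduce} with $T_0=X^{11/16}$, so that $X^4/T_0^2=X^{21/8}$. By Lemma~\ref{lem:spectral}, the range $|t|\leq X^{5/8}$ contributes $O(X^{21/8}\log^2X)$ and the range $|t|\geq X^{3/4}$ contributes $O(1)$. In between we have $S_0(t)=S(t)+O(1)$. Since $|S(-t)|=|S(t)|$, each dyadic interval there contributes $O(X^{21/8+\epsilon})$ by Theorem~\ref{thm:sum}.
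\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
Put $\Delta=X/K\leq X^{5/16}$. The counting function is increasing, and the main term has derivative $O(X)$. So for $0\leq y\leq\Delta$,
\[
E(p,X_k-y)-O(X\Delta)\leq E(p,X_k)\leq E(p,X_k+y)+O(X\Delta).
\]
It follows that
\[
|E(p,X_k)|^2\ll\frac1\Delta\int_{X_k-\Delta}^{X_k+\Delta}|E(p,x)|^2\,dx+X^{21/8}.
\]
The intervals have bounded overlap, so (i) follows from Theorem~\ref{thm:main}. For (ii), Chebyshev's inequality shows that $|E(p,x)|>x^{21/16+\epsilon}$ holds on a subset of $[X,2X]$ of measure $O(X^{1-\epsilon})$. We sum over dyadic $X$.
\end{proof}

\subsection{Sums over Circles}

We use the case $p=4$ of the local smoothing theorem.

\begin{thm}[Guth--Wang--Zhang {\cite[Theorem 1.2]{GWZ}}]
If $u$ solves the wave equation on $\reals^2\times\reals$ with initial data $u_0$ and initial velocity $u_1$, then
\[
\|u\|_{L^4(\reals^2\times[1,2])}\ll_\epsilon\|u_0\|_{W^{\epsilon,4}}+\|u_1\|_{W^{\epsilon-1,4}}.
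\]
\end{thm}

Let $\sigma_r$ be the uniform probability measure on $|w|=r$. Its Fourier transform is the Bessel function $J_0(r|\zeta|)$. The asymptotic expansion of $J_0$ and rescaling give the usual consequence for circular means. Namely, if $\hat f$ is supported in $|\zeta|\asymp\lambda$ and $I\subset(0,\infty)$ is a fixed compact interval, then
\begin{equation}\label{eq:gwz}
\|\sigma_r*f(z)\|_{L^4(\complex\times I)}\ll\lambda^{-1/2+\epsilon}\|f\|_4.
\end{equation}

For a finite family $\cC$ of circles with centres $z_i$ and radii $r_i$, define the \emph{energy}
\[
\cE(\cC,\delta)=\#\{(i,i'):|z_i-z_{i'}|\leq\delta,\ |r_i-r_{i'}|\leq\delta\}.
\]

\begin{lemma}\label{lem:circles}
Let $\cW$ and $\Psi$ be as in Theorem~\ref{thm:bisector}, and let $\lambda$ be large. Suppose that $|z_i|\ll1$ and $r_i\asymp1$. Let $b_i$ be real functions on a fixed neighbourhood of $D'$ with $|b_i|\asymp1$ and with uniformly bounded derivatives of each order. Then
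\[
\sum_i\Bigl|\sum_{\xi\in\cW}\Psi\bigl(\lambda b_i(\xi)(|\xi-z_i|^2-r_i^2)\bigr)\Bigr|\ll\lambda^{-3/4+\epsilon}L^{1/2}(L+\lambda)^{3/2}\,|\cC|^{1/2}\,\cE(\cC,1/\lambda)^{1/4}.
\]
\end{lemma}
\begin{proof}
We begin with a model sum. Let $\psi$ be fixed, with $\hat\psi\in C_c^\infty(\reals\setminus\{0\})$. For $\theta\in\reals^2$ put
\[
F_\theta(z,r)=\sum_{\xi\in\cW}e^{i\theta\cdot\xi}\,\psi(\lambda(|\xi-z|-r)).
\]
We claim that, uniformly in $\theta$,
\begin{equation}\label{eq:model}
\|F_\theta\|_{L^4(\complex\times I)}\ll\lambda^{-3/2+\epsilon}L^{1/2}(L+\lambda)^{3/2}.
\end{equation}
Take $\beta\in C_c^\infty(0,\infty)$ equal to $1$ near $I$. Up to an error $O(\lambda^{-A}(1+|w|)^{-A})$, the function $\psi(\lambda(|w|-r))$ equals the kernel
\[
K_r=\int\beta(s)\psi(\lambda(s-r))\,2\pi s\,\sigma_s\,ds.
\]
By the support of $\hat\psi$, we have $\hat K_r(\zeta)\ll(\lambda+|\zeta|)^{-A}$ outside an annulus $|\zeta|\asymp\lambda$. So, up to $O(L^2\lambda^{-A})$ in $L^4$, we have $F_\theta=K_r*f$ with
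\[
f(w)=\sum_{\xi\in\cW}e^{i\theta\cdot\xi}\lambda^2\eta(\lambda(w-\xi)).
\]
Here $\eta$ is a fixed Schwartz function with Fourier support in an annulus. By spacing, $\|f\|_1\ll L^2$ and $\|f\|_\infty\ll(L+\lambda)^2$. Hence $\|f\|_4\ll L^{1/2}(L+\lambda)^{3/2}$. Young's inequality in the variable $r$ gives a factor $\lambda^{-1}$, and \eqref{eq:gwz} then proves \eqref{eq:model}.

Now fix $i$, and let $(z,r)$ be any point within $1/\lambda$ of $(z_i,r_i)$. With $s=\lambda(|\xi-z|-r)$ we can write
\[
\lambda b_i(\xi)(|\xi-z_i|^2-r_i^2)=b(\xi)s+b^*(\xi),\qquad b(\xi)=b_i(\xi)(|\xi-z|+r),
\]
where $b^*$ is $b_i$ times an affine function with bounded coefficients. The terms with $|\xi-z|<r/2$ contribute $O(L^2\lambda^{-A})$. We may therefore insert a smooth cutoff $\chi_0(\xi)$, supported near $D'$ and in $|\xi-z|\geq r/4$. Then
\[
\chi_0(\xi)\Psi(bs+b^*)=\int\mathfrak{a}(\xi,\tau)e^{i\tau s}\,d\tau,\qquad\mathfrak{a}(\xi,\tau)=\chi_0(\xi)|b|^{-1}\omega(\tau/b)e^{i\tau b^*/b}.
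\]
The amplitude $\mathfrak{a}$ has uniformly bounded derivatives, and its support lies in a fixed compact subset of $\complex\times(\reals\setminus\{0\})$. Choose $\omega_0\in C_c^\infty(\reals\setminus\{0\})$ with $\omega_0(\tau)=1$ on that set, and let $\psi(s)=\int\omega_0(\tau)e^{i\tau s}\,d\tau$. Fourier inversion of $\mathfrak{a}$ in all three variables shows that the $i$th inner sum is $\ll F^*(z,r)$, where
\[
F^*(z,r)=L^2\lambda^{-A}+\int_{\reals^2}\int_{|m|\leq\lambda^{1/2}}\frac{|F_\theta(z,r-m/\lambda)|}{(1+|\theta|+|m|)^4}\,dm\,d\theta.
\]
The function $F^*$ does not depend on $i$, and it satisfies \eqref{eq:model} on bounded sets.

Let $\nu(z,r)$ count the $i$ with $(z_i,r_i)$ within $1/\lambda$ of $(z,r)$. Then $\|\nu\|_1\ll\lambda^{-3}|\cC|$ and $\|\nu\|_2^2\ll\lambda^{-3}\cE(\cC,1/\lambda)$. Averaging over $(z,r)$ and applying H\"older's inequality, we bound the sum in the lemma by a constant times
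\[
\lambda^3\int\nu F^*\leq\lambda^3\|\nu\|_1^{1/2}\|\nu\|_2^{1/2}\|F^*\|_4\ll\lambda^{3/4}|\cC|^{1/2}\cE(\cC,1/\lambda)^{1/4}\|F^*\|_4.\qedhere
\]
\end{proof}

We apply this lemma to bisectors. If $\mu\neq1$, then
\begin{equation}\label{eq:circle}
|\xi-x_1|^2-\mu|\xi-x_2|^2=(1-\mu)(|\xi-z|^2-r^2),\qquad z=\frac{x_1-\mu x_2}{1-\mu},\quad r=\frac{\sqrt\mu\,|x_1-x_2|}{|1-\mu|}.
\end{equation}
Inversion in this circle recovers $v_2$ from $v_1$:
\begin{equation}\label{eq:inversion}
x_2=z+\frac{r^2}{\overline{x_1-z}},\qquad\frac{h_2}{h_1}=\frac{r^2}{|x_1-z|^2}.
\end{equation}
Let $\cC_a$ be the family of bisectors of the pairs in $\cV$ with
\begin{equation}\label{eq:pairs}
|x_1-x_2|\asymp a,\qquad|1-\mu|\asymp a,
\end{equation}
for any fixed choice of implied constants. These circles satisfy $|z|\ll1$ and $r\asymp|x_1-z|\asymp1$.

\begin{prop}\label{prop:energy}
If $\cV$ is $\Theta$-regular and $M^{-1/6}\ll a\ll1$, then
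\[
\cE(\cC_a,M^{-3/2})\ll\Theta a^{-1}M^5\log^2M.
\]
\end{prop}

For $a\asymp1$ the trivial bound is $M^6$, since three of the four points determine the last. The proposition is proved in Section~\ref{sec:energy}.

\begin{proof}[Proof of Theorem~\ref{thm:bisector}]
We sort the pairs dyadically by $|x_1-x_2|\asymp a$.

\emph{Close pairs.} By \eqref{eq:trivial1}, the pairs with $a\leq M^{-1/3}$ contribute $O(M^2L^2+M^{11/3}L)=O(M^2L^2)$. Suppose next that $M^{-1/3}\leq a\leq M^{-1/6}$. On $D'$ we have $\Phi=-\log\mu+O(a)$. So, up to a negligible error, only the pairs with $|\log\mu|\ll M^{-1/6}$ matter. By \eqref{eq:regular} with $Y=M^{1/6}$ and Lemma~\ref{lem:double}, there are $O(\Theta a^2M^{23/6})$ of them. By \eqref{eq:trivial1} they contribute $O(\Theta aM^{23/6}L)=O(\Theta M^2L^2)$. These bounds are acceptable because $L\leq T$.

\emph{Choice of coordinates.} For the remaining pairs we first arrange that the bisectors stay away from $\infty$. Fix four points outside $D\cup D'$ that lie on no circle or line. The maximum modulus at these points is a norm on the span of $|\xi|^2$, $\xi$, $\overline\xi$ and $1$. The polynomial on the left of \eqref{eq:circle} has norm $\gg|1-\mu|+|x_1-\mu x_2|\gg|x_1-x_2|$. Hence, for each pair, one of the four points $\zeta$ satisfies $|\Phi(\zeta)|\gg|x_1-x_2|$. We treat each $\zeta$ separately and substitute
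\[
\xi\mapsto\frac1{\xi-\zeta},\qquad(x,h)\mapsto\Bigl(\frac1{x-\zeta},\frac h{|x-\zeta|^2}\Bigr).
\]
This preserves the values of $\Phi$ and replaces $\mu$ by $e^{-\Phi(\zeta)}$. It also preserves the hypotheses, up to constants. Indeed, for the pairs in \eqref{eq:regular} it changes $\log(h/h')$ by $O(Y/M)=O(1/Y)$.

Thus it suffices to treat the pairs with $|1-\mu|\gg a\gg M^{-1/6}$. If $|1-\mu|$ exceeds a large multiple of $a$, then $|\Phi|\gg a$ on $D'$ and the contribution is negligible. We are left with the pairs \eqref{eq:pairs}.

\emph{The main range.} Replacing $\Phi$ by $e^\Phi-1$ changes $\Psi(T\Phi)$ by $O(T^{-1}(1+T|\Phi|)^{-2})$. By \eqref{eq:trivial2} the total change is $O(M^4)$, which is acceptable. By \eqref{eq:circle},
\[
T(e^{\Phi(\xi)}-1)=\lambda b(\xi)(|\xi-z|^2-r^2),\qquad\lambda=Ta,\quad b(\xi)=\frac{1-\mu}{a\mu|\xi-x_2|^2}.
\]
We have $M^{3/2}\ll\lambda\ll T$ and $|\cC_a|\ll M^4a^2$. By Lemma~\ref{lem:circles} and Proposition~\ref{prop:energy}, these pairs contribute
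\[
\ll M^\epsilon(Ta)^{-3/4}L^{1/2}T^{3/2}(M^4a^2)^{1/2}(\Theta a^{-1}M^5)^{1/4}=\Theta^{1/4}M^{13/4+\epsilon}L^{1/2}T^{3/4}.
\]
Since $M^{5/4}=L^{3/4}\leq L^{1/2}T^{1/4}$, this is $O(\Theta M^{2+\epsilon}LT)$. Summing over $a$ proves \eqref{eq:bisector}.
\end{proof}

\subsection{An Energy Inequality}\label{sec:energy}

Two lemmas are needed for Proposition~\ref{prop:energy}. The first is a discrete form of H\"ormander's $L^2$ estimate for oscillatory integrals \cite{Ho}.

\begin{lemma}\label{lem:bilinear}
There is a bounded function $W$ on $\complex$, supported in the unit disc, with the following property. Fix $\chi_1\in C_c^\infty(\complex\setminus\{0\})$. Let $\tau\in\reals$, $n\in\mathbb{Z}$ and $\lambda\asymp1+|\tau|+|n|$, and put $K(w)=\chi_1(w)|w|^{i\tau}e^{in\arg w}$. For finitely many points $w_k$ with coefficients $b_k$, let
\[
\cD(b)=\sum_{k,l}b_k\overline{b}_lW(\lambda(w_k-w_l)).
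\]
Then $\cD(b)\geq0$, and for any two such systems
\[
\Bigl|\sum_{k,l}b_kb_l'K(w_k-w_l')\Bigr|\ll\lambda\,\cD(b)^{1/2}\cD(b')^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $W_0$ have Fourier transform $(1+|\zeta|^2)^{-2}$. Let $W=W_0\cdot(\beta*\beta)$, where $\beta\geq0$ is a radial bump of small support. Then $\hat W$ is even and $\hat W(\zeta)\gg(1+|\zeta|)^{-4}$. In particular $\cD(b)\geq0$.

The phase of $K$ is $\re((\tau-in)\log w)$, whose Hessian determinant is $-(\tau^2+n^2)|w|^{-4}$. Stationary phase for $|\zeta|\ll\lambda$, and integration by parts for larger $\zeta$, give $|\hat K(\zeta)|\ll\lambda^{-1}\hat W(\zeta/\lambda)$. We insert the Fourier representation of $K$ and apply the Cauchy--Schwarz inequality. This gives the result, because $\int|\sum_kb_ke^{i\zeta\cdot w_k}|^2\hat W(\zeta/\lambda)\,d\zeta$ is a constant multiple of $\lambda^2\cD(b)$.
\end{proof}

Fix $1\leq Y\ll M^{1/2}$. A \emph{chord} is a pair $(v,v')\in\cV^2$ such that $d=x-x'$ satisfies $|d|\asymp Y/M$, with fixed implied constants. Its \emph{midpoint} is $m=(x+x')/2$, its \emph{direction} is $\arg d$, and its \emph{type} is the pair of integers
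\[
\Bigl(\Bigl\lfloor Y\log\frac{|d|}h\Bigr\rfloor,\ \Bigl\lfloor Y\log\frac{|d|}{h'}\Bigr\rfloor\Bigr).
\]
Let $\cN(\lambda)$ count the pairs of chords of the same type whose midpoints and directions both differ by at most $1/\lambda$. We mark the data of the second chord with a tilde. We also fix a Schwartz function $\varphi\geq0$ on $\reals$ with $\varphi\geq1$ on $[-1,1]$ and with $\hat\varphi$ supported in $[-1,1]$.

\begin{lemma}\label{lem:chords}
For $1\leq\lambda\ll M$ we have $\cN(\lambda)\ll\Theta M^4Y^2\lambda^{-2}\log M$.
\end{lemma}
\begin{proof}
Suppose first that $\lambda\geq Y$. The conditions on type and direction give $\tilde d=(\tilde h/h)d+O(1/M)$. So $v$, $v'$ and $\tilde v$ leave $O(1)$ choices for $\tilde v'$. The condition on the midpoints becomes
\begin{equation}\label{eq:midpoint}
x-\tilde x=\tfrac12(1-\tilde h/h)\,d+O(1/\lambda).
\end{equation}
Let $C$ be a large constant. There are $O(M^4\lambda^{-2})$ pairs $v,\tilde v$ with $|x-\tilde x|\leq C/\lambda$, and then $O(Y^2)$ choices of $v'$. For dyadic $\ell>C/\lambda$ there are $O(M^4\ell^2)$ pairs with $|x-\tilde x|\asymp\ell$. For these, \eqref{eq:midpoint} forces $|1-\tilde h/h|\asymp\ell M/Y$, and in particular $\ell\ll Y/M$. It then confines $d$ to a disc of radius $O(Y/(\lambda\ell M))$. This leaves $O(Y^2\lambda^{-2}\ell^{-2})$ choices of $v'$. Summing over $\ell$ proves the lemma in this case.

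Now let $\lambda\leq Y$. Let $\cN_0$ count the pairs of chords of the same type whose midpoints are within $Y/M$. Since $1/\lambda\gg Y/M$, Lemma~\ref{lem:double} gives $\cN(\lambda)\ll(M/\lambda Y)^2\cN_0$. It remains to show that
\begin{equation}\label{eq:N0}
\cN_0\ll\Theta M^2Y^4\log M.
\end{equation}
Cover $\complex$ by boundedly overlapping squares $Q$ of side $O(Y/M)$, so that the four endpoints of each such pair lie over one square. We majorise the condition $|d|\asymp Y/M$ by a smooth $\chi_1\geq0$. We majorise the equality of each of the two entries of the type by $\varphi$. Fourier inversion gives
\[
\cN_0\ll\frac1{Y^2}\sum_Q\int_{-Y}^Y\int_{-Y}^Y\Bigl|\sum_{x,x'\in Q}\chi_1(w)|w|^{i(t+t')}h^{-it}h'^{-it'}\Bigr|^2dt\,dt',\qquad w=\frac{M(x-x')}Y.
\]
Consider the part with $1+|t+t'|\asymp\lambda_1$, for dyadic $\lambda_1\ll Y$. By Lemma~\ref{lem:bilinear}, the integrand is $\ll\lambda_1^2\cD_Q(t)\cD_Q(t')$, where
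\[
\cD_Q(t)=\sum_{x,x'\in Q}(h/h')^{-it}\,W\bigl(\lambda_1M(x-x')/Y\bigr)\geq0.
\]
By spacing, $\cD_Q(t')\ll Y^4\lambda_1^{-2}$. For each $t$, the variable $t'$ ranges over a set of measure $O(\lambda_1)$. In the $t$-integral we insert $\varphi(t/Y)$. Only pairs with $|x-x'|\leq Y/(\lambda_1M)$ and $|\log(h/h')|\leq1/Y$ survive. So \eqref{eq:regular}, at the scale $Y/\lambda_1$, gives
\[
\sum_Q\int_{-Y}^Y\cD_Q(t)\,dt\ll Y\cdot\Theta M^2Y/\lambda_1.
\]
This part therefore contributes $\ll Y^{-2}\cdot Y^4\cdot\lambda_1\cdot\Theta M^2Y^2/\lambda_1=\Theta M^2Y^4$. Summing over $\lambda_1$ gives \eqref{eq:N0}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Put $\delta=M^{-3/2}$. We sort the pairs \eqref{eq:pairs} by the cube of side $\delta$ containing $(z,r)$, and by the square of side $aM^{-1/2}$ containing $x_1$. There are $O(M/a^2)$ squares. The Cauchy--Schwarz inequality over the squares gives
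\begin{equation}\label{eq:localise}
\cE(\cC_a,\delta)\ll Ma^{-2}\,\cE_0.
\end{equation}
Here $\cE_0$ counts the quadruples for which $(v_1,v_2)$ and $(v_3,v_4)$ satisfy \eqref{eq:pairs}, their bisectors $(z,r)$ and $(z',r')$ agree up to $O(\delta)$, and $|x_1-x_3|\ll aM^{-1/2}$.

For such a quadruple, \eqref{eq:inversion} gives
\begin{equation}\label{eq:fourth}
x_4=z+\frac{r^2}{\overline{x_3-z}}+O(\delta),\qquad\frac{h_4}{h_3}=\frac{r^2}{|x_3-z|^2}+O(\delta).
\end{equation}
If $|x_1-x_3|\leq1/M$, then $(v_1,v_2)$ leaves $O(1)$ choices for $(v_3,v_4)$. These quadruples contribute $O(M^4a^2)$ to $\cE_0$.

Suppose now that $|x_1-x_3|\asymp Y/M$, where $Y$ is dyadic and $1\leq Y\ll aM^{1/2}$. Put
\[
d=x_1-x_3,\qquad\tilde d=x_2-x_4,\qquad\Lambda=YM^{1/2}\ll M.
\]
Since $\delta/|d|\ll1/\Lambda$, equations \eqref{eq:inversion} and \eqref{eq:fourth} give
\begin{equation}\label{eq:chord}
\tilde d=-\frac{r^2\,\overline d}{\overline{(x_1-z)}\ \overline{(x_3-z)}}\bigl(1+O(1/\Lambda)\bigr).
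\end{equation}
Thus $(v_1,v_3)$ and $(v_2,v_4)$ are chords. We use the modulus and the argument of \eqref{eq:chord} in turn.

We have $|x_3-z|=|x_1-z|+O(Y/M)$ and $Y/M\ll1/Y$. Hence the ratios $|\tilde d|/|d|$, $h_2/h_1$ and $h_4/h_3$ agree up to factors $1+O(1/Y)$. So the types of the two chords differ by $O(1)$.

Next, $x_1-x_2$ is a real multiple of $x_1-z$, and $x_3-x_4$ is a real multiple of $x_3-z'$. Therefore
\[
\arg d+\arg\tilde d\equiv\arg\bigl((x_1-x_2)(x_3-x_4)\bigr)+O(1/\Lambda)\pmod\pi.
\]
Let $m$ and $\tilde m$ be the two midpoints. Then $|m-\tilde m|\asymp a$, and
\[
(x_1-x_2)(x_3-x_4)=(m-\tilde m)^2-\tfrac14(d-\tilde d)^2=(m-\tilde m)^2(1+O(1/M)).
\]
We conclude that
\begin{equation}\label{eq:angle}
\arg d+\arg\tilde d-2\arg(m-\tilde m)\equiv O(1/\Lambda)\pmod\pi.
\end{equation}

We detect \eqref{eq:angle} with a sum of two Fej\'er kernels, centred at $0$ and $\pi$. This gives a nonnegative majorant of degree at most $\Lambda$ whose coefficients are $O(1/\Lambda)$. With a suitable $\chi_1\geq0$, the number of quadruples is therefore
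\[
\ll\frac1\Lambda\sum_{|n|\leq\Lambda}\ \sum_{\kappa-\tilde\kappa=O(1)}\Bigl|\sum e^{in\arg d}\,e^{in\arg\tilde d}\,\chi_1\Bigl(\frac{m-\tilde m}a\Bigr)e^{-2in\arg(m-\tilde m)}\Bigr|.
\]
The inner sum runs over all pairs formed by a chord of type $\kappa$ and a chord of type $\tilde\kappa$.

Let $\lambda$ be dyadic, and consider the $n$ with $\lambda/2<1+|n|\leq\lambda$. By Lemma~\ref{lem:bilinear}, the inner sum is $\ll\lambda(\cD_\kappa(n)+\cD_{\tilde\kappa}(n))$, where
\[
\cD_\kappa(n)=\sum e^{in(\arg d-\arg\tilde d)}\,W(\lambda(m-\tilde m)/a)\geq0
\]
and both chords now have type $\kappa$. We insert $\varphi(n/\lambda)$, extend the sum to all $n$, and apply Poisson summation. This leaves only pairs whose directions differ by at most $1/\lambda$. As $a\ll1$, we get $\sum_\kappa\sum_{|n|\leq\lambda}\cD_\kappa(n)\ll\lambda\cN(\lambda)$. By Lemma~\ref{lem:chords}, the number of quadruples with the given $Y$ is
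\[
\ll\frac1\Lambda\sum_{\lambda\ll\Lambda}\lambda^2\cN(\lambda)\ll\Theta M^{7/2}Y\log^2M.
\]
Summing over dyadic $Y\ll aM^{1/2}$ gives $\cE_0\ll\Theta aM^4\log^2M$. Together with \eqref{eq:localise}, this proves the proposition.
\end{proof}

\end{document}
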